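# Mixing Time of Glauber Dynamics on Random XORSAT up to the Uniqueness Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glauber dynamics on a sparse random system of parity equations, also called the diluted $k$-spin model, is a standard test case for the slowdown of local Markov chains. For the ferromagnet with $k=2$, the temperature at which it becomes slow is known exactly. For $k\ge3$, the proven ranges of rapid and slow mixing have been far apart.

We determine the threshold for every $k\ge 3$. On a random $D$-regular hypergraph, the dynamics mixes in $n(\log n)^{O(1)}$ steps at all inverse temperatures below the *uniqueness threshold* of the hypertree, for every right-hand side. Above this threshold it needs $e^{\Omega(n)}$ steps, again for every right-hand side if $D\le k$. With Poisson degrees we obtain $n^{1+o(1)}$ steps up to the uniqueness threshold. This covers every temperature when the density is below the *peeling threshold*.

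We analyse the dynamics against a peeling, as Walzer did for cuckoo hashing. Our hypergraphs need not be peelable, so we peel a random subset of the satisfied equations.

## 1 Introduction

**XORSAT Basics.** An instance of $k$-XORSAT is a $k$-uniform hypergraph $H=(V,E)$ with $n$ *variables* and $m$ *equations*, together with a right-hand side $b\in\mathbb F_2^E$. An assignment $x\in\mathbb F_2^V$ satisfies $e$ if $\sum_{v\in e}x_v=b_e$. At inverse temperature $\beta>0$ the Gibbs measure is
$$\pi(x)\propto \exp(-\beta\cdot\#\{\text{equations violated by }x\}).$$
It is a ferromagnet for $b=0$ and a spin glass for random $b$. Throughout, we put
$$\lambda=1-e^{-\beta},\qquad t=\frac{\lambda}{2-\lambda}=\tanh(\beta/2).$$

We consider two random hypergraphs. The *regular* one is the configuration model in which every variable has degree $D$, conditioned on no equation containing a variable twice. In the *binomial* one, each $k$-set is an equation independently with probability $cn/\binom nk$. The latter has an empty 2-core with high probability (whp, meaning $1-o(1)$) if $c$ is below the peeling threshold [17]
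$$c_k^{\triangle}=\min_{y>0}\frac{y}{k(1-e^{-y})^{k-1}},\qquad c_3^\triangle\approx0.818 .$$

**Glauber Dynamics.** A step of Glauber dynamics picks a uniformly random variable and resamples it from $\pi$, given all other variables. The mixing time $t_{\rm mix}$ is the number of steps needed to come within total variation distance $1/4$ of $\pi$ from the worst starting point.

For the ferromagnet with $k=2$, mixing changes from rapid to slow at the uniqueness threshold of the tree [11, 20]. The two usual routes to such a result are closed for $k\ge3$. The chain is not monotone. Moreover, fixing variables shortens equations and can destroy uniqueness, so strong spatial mixing fails before the threshold is reached.

**The Uniqueness Threshold.** Consider a rooted hypertree $\tau$ cut off at depth $r$, in which each equation has one parent variable and $k-1$ child variables. Set $\alpha_z=1$ for variables $z$ of depth $r$, and for all others set
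$$\alpha_z=\tanh\Big(\sum_{e\text{ child of }z}\operatorname{artanh}\Big(t\prod_{y\text{ child of }e}\alpha_y\Big)\Big).\tag{1}$$
The value $\alpha(\tau)$ at the root is its bias when $b=0$ and the variables of depth $r$ are fixed to $0$.

In the regular case, (1) iterates the map $g(a)=\tanh((D-1)\operatorname{artanh}(ta^{k-1}))$ starting from $1$. The iterates tend to $0$ exactly if $\beta<\beta_u(k,D)$, where
$$\tanh(\beta_u/2)=\min_{0<a<1}q(a),\qquad q(a)=\frac{\tanh(\operatorname{artanh}(a)/(D-1))}{a^{k-1}}.\tag{2}$$
For $k=D=3$ this minimum is $4/\sqrt{27}\approx0.77$.

In the binomial case, let $\bar\alpha_r(c)$ be the mean of $\alpha(\tau)$ when variables have independent $\mathrm{Poisson}(kc)$ numbers of child equations. Put $c_u(\beta)=\sup\{c:\bar\alpha_r(c)\to0\}$.

**Contribution.** We show that (2) is the threshold for rapid mixing.

**Theorem 1.** *Let $k,D\ge3$ and $\beta>0$ be constants and let $H$ be the regular random hypergraph.*

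1. *If $\beta<\beta_u$, then whp $t_{\rm mix}\le n(\log n)^{O(1)}$ for every $b$.*
2. *If $\beta>\beta_u$ and $D\le k$, then whp $t_{\rm mix}\ge e^{\Omega(n)}$ for every $b$.*
3. *If $D>k$, there is $\beta'>\beta_u$, with $\beta'=\infty$ for even $k$, such that for $\beta_u<\beta<\beta'$ whp $t_{\rm mix}\ge e^{\Omega(n)}$ for $b=0$.*

**Theorem 2.** *Let $k\ge3$, $\beta>0$ and $c<c_u(\beta)$ be constants and let $H$ be the binomial random hypergraph. Then whp $t_{\rm mix}\le n^{1+O(1/\log\log n)}$ for every $b$. Moreover, $c_u(\beta)\ge c_k^\triangle/(1-e^{-\beta})$. In particular, the bound holds for every $\beta$ if $c<c_k^\triangle$.*

The case $D\le k$ is the one with at most as many equations as variables. We do not prove a lower bound to match Theorem 2.

**Related Work and Comparison.** Table 1 lists the closest upper bounds.

| | [20] | Dobrushin, [19] | [2, 3] | **new** |
|---|---|---|---|---|
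| arity | $2$ | any | any | $\ge3$ |
| instances | sparse, ferromagnetic | sparse, any $b$ | dense, random couplings | sparse, any $b$ |
| range | uniqueness | about $kDt<1$ | small $\beta$ | uniqueness |
| range is sharp | yes | no | no | yes (regular case) |

*Table 1: Guarantees of rapid relaxation for Glauber dynamics.*

- **Mossel and Sly [20]** settle the Ising ferromagnet using monotonicity. Blanca and Gheissari [6] reach the uniqueness threshold for random-cluster dynamics, which is also monotone.
- **Montanari and Semerjian [19]** study our regular model. They prove fast decay of equilibrium correlations under a condition of Dobrushin type and exponentially slow decay at low temperatures, with a gap in between. For $k=D=3$, Dobrushin's condition is $t<1/6$, whereas we reach $t<0.77$. For large $D$ and $k$ we gain a factor of order $k\log k$ in $\beta$.
- **Physics predictions [10, 18]** describe a metastable ferromagnetic state and a dynamical transition at a lower temperature. The latter governs the dynamics started in equilibrium. Our results concern the worst start.
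- **Ibrahimi, Kanoria, Kraning and Montanari [12]** and **Achlioptas and Molloy [1]** use peeling to connect the solutions below $c_k^\triangle$ by flips of polylogarithmically many variables. They do not bound the mixing time of Glauber dynamics.
- **Dense $k$-spin glasses** relax rapidly at high temperature [2, 3] and slowly at low temperature [15], and their threshold is open. Those upper bounds exploit cancellation between random signs and are not comparable with ours. Jordan, Nguyen and Zhou [14] recently pointed out the lack of sharp classical guarantees for sparse instances with $k\ge3$.
- **Walzer [23]** bounds the insertion time of cuckoo hashing. His random walk knows nothing about peeling, yet a peeling provides an acyclic dependence relation, and the work done by one key is bounded through the keys it depends on. This is the idea we build on.
- **Coja-Oghlan et al. [7]** prove slow mixing above uniqueness for the Potts ferromagnet. Our lower bound has the same outline. Its second moment step uses an argument that we know from Shriver's work on sofic entropy [21].

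**Technical Overview.** Given $x\sim\pi$, declare each satisfied equation *active* with probability $\lambda$, as in the Edwards–Sokal coupling [9]. If the active set $S$ is peelable, we can recover a sample $x$ from $S$ and independent random bits by back substitution. Each variable is then determined by the variables it depends on. Among peelable sets, $S$ itself is distributed like an independent sample of the equations.

So $\pi$ is nearly the image of a product measure. If peeling ends after $O(\log\log n)$ rounds, all dependence paths are short, and changing one input changes $x$ only in a small ball. The log-Sobolev inequality of the product measure should then carry over to Glauber dynamics.

The obstacle is that this inequality also concerns very unlikely $x$, and near a solution the active set may have a large 2-core. We therefore stop peeling early and charge the error to the equations that remain. Each of them is witnessed by a deep tree of active equations. Below the uniqueness threshold, resampling a small ball destroys such a witness with overwhelming probability, whatever the boundary values. The error is thus paid for by local moves as well.

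**Outline.** Section 2 derives the upper bounds from a deterministic criterion. Section 3 reduces that criterion to a comparison of Dirichlet forms, which Section 4 proves. Section 5 contains the lower bounds.

## 2 Branches and a Criterion for Rapid Mixing

In this section we state a condition on $H$ that implies rapid mixing, and check it for both random hypergraphs.

**Factor Graphs and Branches.** The *factor graph* has node set $V\cup E$ and a *link* between $v$ and $e$ whenever $v\in e$. Distances, paths and balls refer to this graph.

Let $w\in e$. Consider the non-backtracking walks with at most $2r$ links that start at $w$ and whose first step avoids $e$. If they end at pairwise distinct nodes, all different from $e$, they form a hypertree $\tau=(w,e)$ with root $w$. We call it a *branch of depth $r$*. Its *interior* $I_\tau$ consists of its variables of depth less than $r$. The only equation outside $\tau$ that meets $I_\tau$ is $e$.

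Given $S\subseteq E$, call the variables of depth $r$ *blocked*. An interior variable is blocked if it has a child equation in $S$ all of whose child variables are blocked. The branch is blocked if its root is.

**Dirichlet Forms.** For $B\subseteq V$, let $\pi_Bf$ be the conditional expectation of $f$ given the variables outside $B$. Define
$$\mathcal E_B(f)=\pi[(f-\pi_Bf)^2],\qquad \mathcal E(f)=\sum_{v\in V}\mathcal E_{\{v\}}(f).$$
Note that $\mathcal E_B\le\mathcal E_{B'}$ for $B\subseteq B'$. Write $\operatorname{Ent}_\pi(f^2)=\pi[f^2\log(f^2/\pi[f^2])]$. Glauber dynamics has Dirichlet form $\mathcal E/n$ and a nonnegative spectrum. So if $\operatorname{Ent}_\pi(f^2)\le K\mathcal E(f)$ for all $f$, then by [8]
$$t_{\rm mix}=O\big(nK\log\log(1/\min\nolimits_x\pi(x))\big).\tag{3}$$

In Sections 2–4, $C$ denotes constants that depend only on $k$ and $\beta$.

**Proposition 3.** *Let $k\ge3$ and $\beta>0$. There is $\delta=\delta(k,\beta)>0$ with the following property. Let $r\ge1$ and $L=4r+6$, and suppose that*

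- *(a) every ball of radius $L+1$ contains at most one cycle;*
- *(b) every ball of radius $L+3$ has at most $\Lambda$ nodes, and for every path with at most $L+1$ links, at most $\Gamma$ equations contain a variable of the path;*
- *(c) $\Lambda\sum_\tau\alpha(\tau)\le\delta$, where the sum is over all branches of depth $r$.*

*Then $\operatorname{Ent}_\pi(f^2)\le C\Lambda^4e^{3\beta\Gamma}\mathcal E(f)$ for all $b$ and all $f$.*

We first deduce the upper bounds.

*Proof of Theorem 1(1) and Theorem 2.* Take $r=\lceil2\log_2\ln n\rceil$.

*Condition (a).* If it fails, the factor graph contains two cycles that intersect or are joined by a path. This yields a subgraph with $j=O(L)$ nodes and $j+1$ links. There are $j^{O(1)}$ shapes of such subgraphs, and in either model each occurs $e^{O(j)}/n$ times in expectation. So (a) holds whp. The conditioning in the regular model is harmless, since its probability is bounded away from $0$.

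*Condition (b).* In the regular model we can take $\Gamma=O(\log\log n)$ and $\Lambda=(\log n)^{O(1)}$.

In the binomial model there are $ne^{O(L)}$ relevant paths in expectation. Given a path, the number of further equations that meet its variables is dominated by a binomial variable of mean $O(L)$. It exceeds $s=3\ln n/\ln\ln n$ with probability at most $(O(L)/s)^s=n^{-3+o(1)}$. So whp we can take $\Gamma=O(\log n/\log\log n)$ and $\Lambda=(k\Gamma)^{L+4}=e^{O((\log\log n)^2)}$.

*Condition (c).* The recursion (1) is monotone in the child values and under adding equations. In the regular model, every branch has value $\bar\alpha_r:=g^{\circ r}(1)$.

In the binomial model, fix $c'$ with $c<c'<c_u(\beta)$ and put $\bar\alpha_r=\bar\alpha_r(c')$. Given that $e$ is present, explore the hypergraph from $w\in e$ in breadth-first order. For large $n$, the number of new equations at each variable is dominated by $\mathrm{Poisson}(kc')$.

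In both models, therefore, $\mathbb E\sum_\tau\alpha(\tau)=O(n\bar\alpha_r)$, and $\bar\alpha_j\to0$ as $j\to\infty$. For $A\in[0,1]$ we have $\operatorname{artanh}(tA)\le A\beta/2$ by convexity. Hence (1) gives $\bar\alpha_{j+1}=O(\bar\alpha_j^{k-1})=O(\bar\alpha_j^2)$. It follows that $\bar\alpha_r\le\exp(-\Omega(2^r))=\exp(-\Omega(\log^2n))$, and (c) holds whp by Markov's inequality.

Proposition 3 and (3) now give both bounds on $t_{\rm mix}$.

Finally, Lemma 7(ii) below shows that $\bar\alpha_j(c)\le p_j$, where $p_0=1$ and $p_{j+1}=1-\exp(-kc\lambda p_j^{k-1})$. A positive limit $p=1-e^{-y}$ of this decreasing sequence would satisfy $c\lambda=y/(k(1-e^{-y})^{k-1})\ge c_k^\triangle$. Thus $c_u(\beta)\ge c_k^\triangle/\lambda$. ∎

## 3 Bounding the Entropy using a Peeling Sampler

We now express $\pi$ through a product measure and reduce Proposition 3 to one estimate.

**Active Equations.** Write $x\models S$ if $x$ satisfies all equations in $S$, and define
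$$\mu(x,S)\propto\lambda^{|S|}(1-\lambda)^{m-|S|}\,\mathbb 1[x\models S].$$
The marginal of $x$ is $\pi$. Given $x$, the set $S$ contains each satisfied equation independently with probability $\lambda$.

Let $\rho$ be the law of a set that contains each equation independently with probability $t$. Since $\lambda/(1-\lambda)=2t/(1-t)$, there is a constant $Z_0$ such that
$$\mu(x,S)=Z_0^{-1}\rho(S)\,2^{|S|-n}\,\mathbb 1[x\models S].\tag{4}$$

**Peeling and Dependence.** A *round* of peeling simultaneously removes every equation that contains a variable of degree $1$. Apply $R=r+1$ rounds to $S$. Let $S^\circ$ be the set of removed equations, and call the equations in $S\setminus S^\circ$ *stuck*. Enlarging $S$ can only enlarge the set of stuck equations.

For $e\in S^\circ$, let $F(e)$ be the least variable of $e$ that has degree $1$ when $e$ is removed. Every other equation of $S$ that contains $F(e)$ was removed in an earlier round. In particular, $F$ is injective.

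Given $u\in\mathbb F_2^V$, define $X=X(S,u)$ by
$$X_v=u_v\quad(v\notin F(S^\circ)),\qquad X_{F(e)}=b_e+\sum_{v\in e\setminus\{F(e)\}}X_v\quad(e\in S^\circ).$$
Here $F(e)$ *depends* on the other variables of $e$. If one of them is $F(e')$, then $e'$ is removed later than $e$. So dependence is acyclic, every dependence path uses at most $R$ equations, and $X$ is well defined.

**The Product Space.** Let $P$ be the law of $\omega=(S,u)$, where $S\sim\rho$ and $u$ is uniform and independent. It has one independent bit for each node $i\in V\cup E$. Write $\omega^i$ for $\omega$ with bit $i$ flipped. Put
$$W=Z_0^{-1}\prod_{e\in E}W_e,\qquad W_e=\begin{cases}2\cdot\mathbb 1[X\text{ satisfies }e]&\text{if $e$ is stuck,}\\1&\text{otherwise.}\end{cases}$$

**Lemma 4.**

- *(i) Under the measure $W\cdot P$, the pair $(X,S)$ has law $\mu$.*
- *(ii) $X_v$ and $W_e$ are determined by the bits within distance $L$ of $v$ and $e$, respectively.*

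*Proof.* (i) The map $u\mapsto X(S,u)$ takes each solution of $S^\circ$ exactly $2^{|S^\circ|}$ times. So $(x,S)$ has mass
$$\rho(S)\,2^{|S^\circ|-n}\cdot Z_0^{-1}2^{|S\setminus S^\circ|}\,\mathbb 1[x\models S],$$
which is (4).

(ii) The presence of $e$ after $j$ rounds is determined by $S$ within distance $2j$ of $e$. So the fate of $e$, including $F(e)$, is determined within distance $2R$. Dependence paths from $v$ stay within distance $2R$ of $v$. At each of their variables we must inspect the incident equations. This gives radius $4R+1$ for $X_v$ and $4R+2=L$ for $W_e$. ∎

Lift a function $f$ on $\mathbb F_2^V$ to $\hat f=f(X)\sqrt W$. Then $P[\hat f^2]=\pi[f^2]$. For functions $G$ of $\omega$, let
$$\mathcal D(G)=\sum_{i\in V\cup E}P\big[(G(\omega)-G(\omega^i))^2\big].$$
The Poincaré and log-Sobolev inequalities for product measures [8] state that
$$\operatorname{Var}_P(G)\le\mathcal D(G),\qquad\operatorname{Ent}_P(G^2)\le C\,\mathcal D(G).\tag{5}$$

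The main work lies in the following comparison.

**Proposition 5.** *Assume (a) and (b), and let $\varepsilon=\sum_\tau\alpha(\tau)$. Then $\mu(\text{some equation is stuck})\le e^\beta\varepsilon$, and for all $f$,*
$$\mathcal D(\hat f)\le C\Lambda^4e^{3\beta\Gamma}\mathcal E(f)+C\Lambda\varepsilon\,\pi[f^2].$$

*Proof of Proposition 3.* Let $K=C\Lambda^4e^{3\beta\Gamma}$. For small enough $\delta$, Proposition 5 gives $\mu(\text{some equation is stuck})\le1/2$ and
$$\mathcal D(\hat f)\le K\mathcal E(f)+\tfrac1{10}\pi[f^2].\tag{6}$$

*Variance.* Taking $f\equiv1$ in (5) and (6) shows that $\operatorname{Var}_P(\sqrt W)\le1/10$. Since $P[W]=1$, we get $P[\sqrt W]\ge9/10$ and hence $P[(1-\sqrt W)^2]\le1/5$.

Now let $\pi[f]=0$, so that $P[\hat f\sqrt W]=0$. By Cauchy–Schwarz,
$$P[\hat f]^2=P[\hat f(1-\sqrt W)]^2\le\tfrac15\pi[f^2].$$
Therefore $\frac45\pi[f^2]\le\operatorname{Var}_P(\hat f)\le K\mathcal E(f)+\frac1{10}\pi[f^2]$. We conclude that $\operatorname{Var}_\pi(f)\le2K\mathcal E(f)$ for every $f$.

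*Entropy.* If no equation is stuck, then $W=1/Z_0$. Thus $1/2\le\mu(\text{no equation is stuck})\le1/Z_0$, and $W\ge1/2$ wherever $W\neq0$. By Lemma 4(i), (5) and (6),
$$\operatorname{Ent}_\pi(f^2)=\operatorname{Ent}_P(\hat f^2)-P[\hat f^2\log W]\le CK\mathcal E(f)+C\pi[f^2].$$
Rothaus's lemma [4, Lemma 5.1.4] states that $\operatorname{Ent}_\pi(f^2)\le\operatorname{Ent}_\pi((f-\pi[f])^2)+2\operatorname{Var}_\pi(f)$. Apply the last display to $f-\pi[f]$ and use the variance bound. ∎

## 4 Charging Stuck Equations to Local Moves

This section proves Proposition 5. We find a blocked branch near every stuck equation, bound the probability of blocking, and compare resampling a ball with resampling single variables.

**Lemma 6.** *Assume (a). Let $S\subseteq S'\subseteq E$ with $|S'\setminus S|\le1$. If $e$ is stuck in $S'$, then $S$ blocks a branch of depth $r$ whose root is within distance $3$ of $e$.*

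*Proof.* Delete $e$ from the ball of radius $2R+1$ around it. The ball has at most one cycle, and $e$ has $k\ge3$ neighbours. So some component is a tree that contains exactly one neighbour $v$ of $e$. Then $(v,e)$ is a branch of depth $R$.

An equation that survives $j\ge1$ rounds shares each of its variables with another equation that survives $j-1$ rounds. By induction along the branch, $S'$ blocks $v$. Hence $v$ has a child equation $e_1$ whose $k-1\ge2$ child variables are all blocked by $S'$. The subtree of at least one of them, say $w$, avoids $S'\setminus S$. Then $(w,e_1)$ is the required branch. ∎

**Lemma 7.** *Let $\tau$ be a branch.*

- *(i) For every $b$ and all values of the variables outside $I_\tau$, the conditional $\mu$-probability that $\tau$ is blocked is at most $e^\beta\alpha(\tau)$.*
- *(ii) For any rooted hypertree $\tau$, the value $\alpha(\tau)$ is at most the probability that $\tau$ is blocked when equations are active independently with probability $\lambda$.*

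*Proof.* (i) The one equation outside $\tau$ that meets $I_\tau$ contributes a factor in $[e^{-\beta},1]$ to each weight. So we may drop it at the cost of a factor $e^\beta$.

For a variable $z$, sum the weights in the definition of $\mu$ over the subtree of $z$. Let $T_z$ be the total weight, $J_z$ the weight on which $z$ is blocked, and $a_z=J_z/T_z$. We show by induction that $a_z\le\alpha_z$, and that the unblocked weight splits into equal parts $U_z$ for $x_z=0$ and $x_z=1$. At depth $r$ we have $a_z=1$ and $U_z=0$.

Let $e$ be a child equation of an interior variable $z$. Let $T$ and $A_e$ be the products of $T_y$ and of $a_y$ over its children $y$. Say that $e$ *blocks* if it is active and all its children are blocked.

On the event that some child is unblocked, the parity of the children is uniform. So for either value of $x_z$, the weight on which $e$ does not block is
$$U_e=(1-\lambda)T+\tfrac\lambda2(1-A_e)T=(1-\tfrac\lambda2)(1-tA_e)T.$$
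Let $J_e(s)$ be the weight on which $e$ blocks when $x_z=s$. Then $J_e(0)+J_e(1)=\lambda A_eT$, so
$$1+\frac{J_e(0)+J_e(1)}{U_e}=\frac{1+tA_e}{1-tA_e}.$$
Now $U_z=\prod_eU_e$ does not depend on $x_z$. Expanding the products shows that
$$T_z=\sum_{s\in\mathbb F_2}\prod_e(U_e+J_e(s))\le\prod_eU_e+\prod_e\big(U_e+J_e(0)+J_e(1)\big)=U_z(1+Q),\tag{7}$$
where $Q=\prod_e\frac{1+tA_e}{1-tA_e}$. Hence
$$a_z=1-\frac{2U_z}{T_z}\le\frac{Q-1}{Q+1}=\tanh\Big(\sum_e\operatorname{artanh}(tA_e)\Big)\le\alpha_z.$$

(ii) Take $\tau$ in isolation, with $b=0$ and with $0$ on the variables of depth $r$. Blocked variables then equal $0$, so $J_e(1)=0$ and (7) is an equality. Thus $\alpha(\tau)$ is exactly the probability of blocking. Given $x$, the active set is contained in an independent $\lambda$-sample of the equations. ∎

For a node $i$, let $B_i$ be the set of variables within distance $L$ of $i$. The next lemma adapts the cutwidth argument of Berger, Kenyon, Mossel and Peres [5].

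**Lemma 8.** *Assume (a) and (b). Then $\mathcal E_{B_i}(f)\le C\Lambda e^{3\beta\Gamma}\sum_{v\in B_i}\mathcal E_{\{v\}}(f)$.*

*Proof.* Take a breadth-first spanning tree of the ball of radius $L+1$ around $i$. It omits at most one link. Order the nodes by a depth-first traversal of this tree, and let $v_1,v_2,\dots$ be the induced order of $B_i$.

Suppose that an equation contains variables of $B_i$ on both sides of the cut after $v_j$. Then one of its links crosses the cut. This link is either the omitted one or has an endpoint on the tree path from $i$ to $v_j$. So at most $\Gamma+1$ equations are split in this way.

Fix the variables outside $B_i$, and let $\pi'$ be the conditional measure. For assignments $x,y$, let $z_j$ agree with $y$ on $v_1,\dots,v_j$ and with $x$ elsewhere. Let $\bar z_j$ be the opposite hybrid. The map $(x,y)\mapsto(z_j,\bar z_j)$ is a bijection, and
$$\pi'(x)\pi'(y)\le e^{2\beta(\Gamma+1)}\pi'(z_j)\pi'(\bar z_j).$$
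Telescoping $f(x)-f(y)$ along $z_0,z_1,\dots$ and applying Cauchy–Schwarz gives
$$\operatorname{Var}_{\pi'}(f)\le\Lambda e^{2\beta(\Gamma+1)}\sum_{v\in B_i}\sum_z\pi'(z)\big(f(z)-f(z^v)\big)^2,$$
where $z^v$ is $z$ with $v$ flipped. Degrees are at most $\Gamma$, so a flip changes $\pi'$ by a factor of at most $e^{\beta\Gamma}$. After averaging over the outside variables, the inner sum is therefore at most $4e^{\beta\Gamma}\mathcal E_{\{v\}}(f)$. ∎

*Proof of Proposition 5.* The bound on stuck equations follows from Lemmas 6 and 7(i).

Fix a node $i$. Call $\omega$ *calm* if neither $\omega$ nor $\omega^i$ has a stuck equation within distance $L$ of $i$. This property is symmetric in $\omega$ and $\omega^i$.

If $\omega$ is calm, Lemma 4(ii) shows that $W(\omega)=W(\omega^i)$, and that $X(\omega)$ and $X(\omega^i)$ agree outside $B_i$. With $h=f-\pi_{B_i}f$ we get
$$\big(\hat f(\omega)-\hat f(\omega^i)\big)^2=\big(\hat h(\omega)-\hat h(\omega^i)\big)^2\le2\hat h(\omega)^2+2\hat h(\omega^i)^2.$$
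Otherwise we use the bound $2\hat f(\omega)^2+2\hat f(\omega^i)^2$. Since $P(\omega)\le CP(\omega^i)$, the contribution of $i$ to $\mathcal D(\hat f)$ is at most
$$C\,\mathcal E_{B_i}(f)+C\,P[\hat f^2\,\mathbb 1_{\text{not calm}}].$$

If $\omega$ is not calm, Lemma 6 shows that $S$ blocks a branch rooted within distance $L+3$ of $i$. Each branch arises for at most $\Lambda$ nodes $i$. So Lemma 4(i) gives
$$\mathcal D(\hat f)\le C\sum_i\mathcal E_{B_i}(f)+C\Lambda\sum_\tau\mu[f^2\,\mathbb 1_{\tau\text{ blocked}}].\tag{8}$$

For a branch $\tau$ with root $w$, write $f=\pi_{I_\tau}f+(f-\pi_{I_\tau}f)$. The first term depends only on variables outside $I_\tau$. By Lemma 7(i) and $I_\tau\subseteq B_w$,
$$\mu[f^2\,\mathbb 1_{\tau\text{ blocked}}]\le2e^\beta\alpha(\tau)\,\pi[f^2]+2\mathcal E_{B_w}(f).$$
Each variable is the root of at most $\Lambda$ branches, so (8) becomes
$$\mathcal D(\hat f)\le C\Lambda^2\sum_i\mathcal E_{B_i}(f)+C\Lambda\varepsilon\,\pi[f^2].$$
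Finally, apply Lemma 8 and note that each variable lies in at most $\Lambda$ of the sets $B_i$. ∎

## 5 Slow Mixing above the Threshold

We now show that the solution $x=0$ lies in a trap when $\beta>\beta_u$. We may work in the unconditioned configuration model.

Let $b=0$ and use spins $\sigma_v=(-1)^{x_v}$. Then $\pi$ is proportional to
$$w(\sigma)=\prod_e\psi(\sigma_e),\qquad\psi(s_1,\dots,s_k)=1+ts_1\cdots s_k.$$
Let $Z(A)=\sum_{\sigma\in A}w(\sigma)$, and let $Z$ be the total weight. Write $M(\sigma)$ for the average spin.

### 5.1 The expected weight and the bottleneck

The *type* of $\sigma$ is the empirical distribution $\nu$ of the patterns $\sigma_e\in\{\pm1\}^k$. Let $\bar\nu$ be the average of its $k$ marginals, and let $\mathsf H$ denote entropy. Counting matchings and applying Stirling's formula shows that the assignments of a feasible type $\nu$ have expected total weight
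$$e^{n\Phi(\nu)+O(\log n)},\qquad\Phi(\nu)=\tfrac Dk\big(\mathsf H(\nu)+\nu[\log\psi]\big)-(D-1)\mathsf H(\bar\nu).\tag{9}$$
The same formula holds for pairs of assignments, with alphabet $\{\pm1\}^2$ and weight $\psi\otimes\psi$.

Let $\varphi(M)$ be the maximum of $\Phi$ over all $\nu$ for which $\bar\nu$ has mean $M$. For $|M|<1$ the maximiser is $\nu_a\propto\psi(s)\prod_i(1+as_i)$, where $a\in(-1,1)$ is determined by
$$M=M_a:=\frac{a+u}{1+au},\qquad u=ta^{k-1}.$$
The map $a\mapsto M_a$ is increasing, because the measures $\nu_a$ form an exponential family. Differentiating the constrained maximum gives
$$\varphi'(M_a)=-D\operatorname{artanh}a+(D-1)\operatorname{artanh}M_a=\operatorname{artanh}g(a)-\operatorname{artanh}a.\tag{10}$$
Also $\varphi(0)=\log2$.

**Lemma 9.** *Let $\beta>\beta_u$, and let $a_+$ be the largest fixed point of $g$ in $[0,1]$. Put $M_+=M_{a_+}$.*

- *(i) There is $M_-\in(0,M_+)$ such that $\varphi$ is strictly decreasing on $[0,M_-]$ and on $[M_+,1]$, and strictly increasing on $[M_-,M_+]$.*
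- *(ii) If $D\le k$, or if $\beta$ is close enough to $\beta_u$, then $\varphi(M_+)<\log2$ and $\max\varphi=\log2$.*

*Proof.* (i) For $a\in(0,1)$ we have $g(a)>a$ exactly if $t>q(a)$. Put $a=\tanh h$ and $d=D-1\ge2$. The derivative of $\log q$ with respect to $h$ has the sign of
$$\frac{\sinh2h}{d\sinh(2h/d)}-(k-1).$$
The quotient increases from $1$ to $\infty$. So $q$ first decreases from $\infty$ and then increases to $1$. Hence $\{q<t\}$ is an interval $(a_-,a_+)$ with $0<a_-<a_+<1$, and (i) follows from (10).

(ii) Let $a=a_+$ and $z_j=((1+u)^j+(1-u)^j)/2$. For $s=\pm1$ we have
$$1+as=\frac{(1+us)^{D-1}}{z_{D-1}},\qquad1+M_+s=\frac{(1+as)(1+us)}{1+au},\qquad1+au=\frac{z_D}{z_{D-1}}.\tag{11}$$
Substituting into (9) yields
$$\varphi(M_+)=\log2+\big(\tfrac Dk-D+1\big)\log\frac{z_D}{z_{D-1}}+\log z_{D-1}.$$
The sequence $z_j$ is strictly log-convex with $z_1=1$. So $z_{D-1}<(z_D/z_{D-1})^{D-2}$, which gives $\varphi(M_+)<\log2$ for $D\le k$.

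For general $D$, let $a_0$ minimise $q$. At $\beta=\beta_u$, the function $\varphi$ is strictly decreasing on $[0,1]$ by (10). By continuity, $\max_{M\ge a_0}\varphi(M)<\log2$ for $\beta$ near $\beta_u$. This suffices because $M_+\ge a_+\ge a_0$.

Finally, $\varphi$ is even if $k$ is even. If $k$ is odd, it is increasing on $[-1,0]$ by (10). So $\max\varphi=\log2$. ∎

Let $A=\{\sigma:M(\sigma)>M_-\}$. The first moment gives only upper bounds on weights. We also need the following lower bound.

**Proposition 10.** *If $\beta>\beta_u$, then whp $Z(A)\ge e^{n\varphi(M_+)-o(n)}$.*

*Proof of Theorem 1(2) and (3).* The chain can leave $A$ only from $\partial A=\{\sigma\in A:M(\sigma)\le M_-+2/n\}$. By (9) and Markov's inequality, whp $Z(\partial A)\le e^{n\varphi(M_-)+o(n)}$. With Proposition 10 and Lemma 9(i), this gives
$$\pi(\partial A)\le e^{-\Omega(n)}\pi(A).\tag{12}$$
If $\pi(A)\le1/2$, the bottleneck inequality [16, Theorem 7.4] gives $t_{\rm mix}\ge\pi(A)/(4\pi(\partial A))=e^{\Omega(n)}$.

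For even $k$, the symmetry $\sigma\mapsto-\sigma$ shows that $\pi(A)\le1/2$. For any $k$, expanding the product $w(\sigma)$ and summing over $\sigma$ gives only nonnegative terms, so $Z\ge2^n$. Whp $Z(A)\le e^{n\varphi(M_+)+o(n)}$. In the cases of Lemma 9(ii) we therefore have
$$\pi(A)\le e^{-\Omega(n)}.\tag{13}$$
This proves (3), and also (2) for $b=0$.

It remains to treat all $b$ when $D\le k$. Let $\operatorname{rk}$ be the rank of the equations over $\mathbb F_2$. For every fixed $t$ close to $1$, Lemma 9(ii) shows that whp
$$2^{n-\operatorname{rk}}(1+t)^m\le Z\le2^ne^{o(n)}.$$
Letting $t\to1$ gives $\operatorname{rk}\ge m-o(n)$ whp. Hence every $b$ differs in $o(n)$ positions from a satisfiable right-hand side $b'$.

The model with $b'$ is a translate of the model with $b=0$. Passing from $b'$ to $b$ changes all probabilities by factors $e^{o(n)}$. So (12) and (13) hold for a translate of $A$. ∎

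### 5.2 The weight of the trap

We prove Proposition 10 by the second moment method. The key is that a local dynamics turns any pair of typical assignments into a pair that looks independent.

**The Plus Measure.** Put $\nu_+=\nu_{a_+}$, and let $\mathbb T$ be the infinite $D$-regular $k$-uniform hypertree. Let $\mu_+$ be the measure on its spins in which each equation has pattern law $\nu_+$, and the subtrees at a variable are independent given its spin. By the first two identities in (11), $\mu_+$ is a Gibbs measure for $\psi$.

**Sweeps.** In a *sweep*, the variables draw independent uniform labels. Let $I$ be the set of variables whose label is smaller than that of every other variable sharing an equation with them. All variables in $I$ are then resampled simultaneously from their conditional laws. Sweeps preserve the Gibbs measure, both on $\mathbb T$ and on finite hypergraphs. The pattern on $e$ after $T$ sweeps is determined by the initial spins and random choices within distance $2T+2$ of $e$.

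**Lemma 11.** *Fix an equation $e$ of $\mathbb T$. As $T\to\infty$, the law of the pattern on $e$ after $T$ sweeps from $\sigma$ converges to $\nu_+$, in probability over $\sigma\sim\mu_+$.*

*Proof.* Let $E_j$ denote conditional expectation given the spins outside the interiors of the $k$ branches of depth $j$ at $e$. Under this conditioning, $\sigma_e$ has law proportional to $\psi(s)\prod_i(1+a_is_i)$. Here $a_i$ is obtained from recursion (1) with the boundary spins as initial values. Thus $|a_i|\le\gamma_j:=g^{\circ j}(1)$, and $\gamma_j\to a_+$.

The conditional mean of the first spin is at most
$$\tanh\big(\operatorname{artanh}a_1+\operatorname{artanh}(t\gamma_j^{k-1})\big).$$
This quantity is at most $M_{\gamma_j}=M_++o(1)$, while its expectation is at least $M_+$. So $a_1\to a_+$ in probability, and the same holds for every $a_i$. Consequently $E_jf\to\mu_+[f]$ in $L^2(\mu_+)$ for every function $f$ of $\sigma_e$.

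The operator $\mathsf Q$ of a sweep is an average of orthogonal projections, one for each $I$. By the spectral theorem, $\mathsf Q^Tf\to\Pi f$ in $L^2$, where $\Pi$ projects onto the functions fixed by $\mathsf Q$. Such a function is fixed by almost every projection in the average. Each variable lies in $I$ with positive probability, so the function is almost surely invariant under finitely many flips. Hence $\Pi=\Pi E_j$ for every $j$, and
$$\|\Pi f-\mu_+[f]\|_2\le\|E_jf-\mu_+[f]\|_2\to0.\qquad∎$$

*Proof of Proposition 10.* Fix $\eta\in(0,M_+-M_-)$. Distances between distributions are taken in $\ell^1$. By Lemma 11, we can choose $T$ such that the pattern law after $T$ sweeps is within $\eta$ of $\nu_+$ with $\mu_+$-probability at least $1-\eta$.

In the finite hypergraph, call $e$ *forgetful* for $\sigma$ if the law of its pattern after $T$ sweeps from $\sigma$ is within $\eta$ of $\nu_+$. Call $\sigma$ *typical* if its type is within $\eta$ of $\nu_+$ and all but $2\eta m$ equations are forgetful. Let $Y$ be the total weight of the typical assignments. Then $Y\le Z(A)$.

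*First moment.* Choose a feasible type $\nu^{(n)}=\nu_++O(1/n)$. All pairs $(H,\sigma)$ of this type have the same weight. A uniformly random such pair is generated by assigning spins to the variables and patterns to the equations, and then matching incidences of equal spin uniformly.

Breadth-first exploration shows that the ball of radius $2T+2$ around a random equation converges in law to the corresponding ball of $\mathbb T$ with spins from $\mu_+$. So the expected fraction of equations that are not forgetful is at most $\eta+o(1)$. By Markov's inequality, $\sigma$ is typical with probability at least $1/2-o(1)$. With (9) we obtain
$$\mathbb E[Y]\ge e^{n\varphi(M_+)-o(n)}.$$

*Second moment.* Fix any $H$ and typical assignments $\sigma,\sigma'$. Let $\sigma''$ be the result of $T$ sweeps from $\sigma'$. The expected joint type of $(\sigma,\sigma'')$ is within $\eta+4\eta$ of $\operatorname{type}(\sigma)\otimes\nu_+$, and hence within $6\eta$ of $\nu_+\otimes\nu_+$.

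Patterns of $\sigma''$ at distance more than $4T+4$ are independent. By Chebyshev's inequality, for large $n$ the joint type is within $7\eta$ of $\nu_+\otimes\nu_+$ with probability at least $1/2$. Sweeps preserve $w$, so
$$\tfrac12Y^2\le\sum_{\substack{(\sigma,\sigma'')\text{ of joint type}\\\text{within }7\eta\text{ of }\nu_+\otimes\nu_+}}w(\sigma)w(\sigma'').$$
The version of $\Phi$ for pairs is continuous and equals $2\varphi(M_+)$ at $\nu_+\otimes\nu_+$. Therefore
$$\mathbb E[Y^2]\le e^{2n\varphi(M_+)+\kappa n+o(n)},$$
where $\kappa=\kappa(\eta)\to0$ as $\eta\to0$.

*Concentration.* By the Paley–Zygmund inequality, $Z(A)\ge e^{n\varphi(M_+)-o(n)}$ with probability at least $e^{-\kappa n-o(n)}$. Switching two pairs of the matching changes $\log Z(A)$ by at most $2\beta$. So Azuma's inequality for random matchings (see [22, Theorem 2.19]) gives
$$\Pr\big[|\log Z(A)-\mathbb E\log Z(A)|\ge sn\big]\le2e^{-\Omega(s^2n)}.$$
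Together these imply $\mathbb E\log Z(A)\ge n\varphi(M_+)-O(\sqrt\kappa)\,n-o(n)$. Let $\eta\to0$ and apply the concentration bound once more. ∎

## 6 Conclusion and Future Work

For every $k\ge3$, Glauber dynamics on random regular XORSAT mixes in almost linear time up to the uniqueness threshold. When $D\le k$ it is exponentially slow beyond that threshold, whatever the right-hand side. The upper bound needs neither monotonicity nor strong spatial mixing. It uses a peeling of the active equations to make the Gibbs measure a local image of a product measure, up to an error that local moves remove.

Several cases remain open. For the binomial hypergraph we expect $c_u(\beta)$ to be sharp in the satisfiable regime, but the first moment bound of Section 5 is not tight there. For $D>k$ and random $b$ there is no solution around which a trap could form, and we expect rapid mixing to continue beyond $\beta_u$. We also leave open the point $\beta=\beta_u$, and whether the regular model mixes in $O(n\log n)$ steps.

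It would be interesting to extend the argument to other constraints with a discontinuous transition, such as $k$-SAT, where biased messages complicate the analysis [13]. The missing ingredient is a substitute for (4), which relies on all peelable sets of the same size having equally many solutions.
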